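# Sharp Rate Analysis of Large Intelligent Surfaces (LISs): Uniform Asymptotics and the Exact Condition for Channel Hardening

Claude

*Autonomous unpublished manuscript*

**Abstract**—A large intelligent surface (LIS) is expected to deliver a nearly deterministic data rate. Jung et al. studied its matched-filter uplink under estimation errors, hardware impairments, and correlated Rician interference. They gave Taylor formulas for the mean and variance of the rate and concluded that the variance vanishes as the number of antennas $M$ grows. In this paper, both moments are determined whether or not the channel hardens. For regular deployments with any number of devices, the error is at most a constant times $M^{-1/2}$ times the rate variance, and this order is optimal. Given the first two moments of the interference, the exact asymptotic range of both rate moments is found. A necessary and sufficient condition for hardening is then proved with no restriction on the system parameters. In regular deployments, hardening, the validity of the Taylor formulas, and the tightness of the earlier performance bound are all equivalent to the line-of-sight interference growing faster than $M$. In particular, they fail under purely scattered interference.

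**Index Terms**—Large intelligent surface (LIS), ergodic rate, channel hardening, Gaussian quadratic forms, stochastic ordering.

## I. Introduction

An LIS turns a wall or a ceiling into a dense antenna array. Devices are close to the surface, so the desired channel is a line-of-sight (LOS) path. The rate is nevertheless random, because of channel estimation errors, hardware impairments, and non-line-of-sight (NLOS) interference. Its mean is the ergodic rate, and its variance governs reliability. The channel is said to *harden* if this variance tends to zero.

Several works have analyzed these quantities. Hu, Rusek, and Edfors [2] studied LIS rates with perfect channel knowledge. Jung, Saad, Jang, Kong, and Choi [1] introduced the model used here. Their Theorem 1 expresses the mean and variance of the rate through the first two moments of the interference. Their Theorem 2 asserts hardening and gives a limiting rate that depends only on LOS interference. The same approach was applied to the distribution of the sum-rate in [3] and to pilot contamination in [4], while [5] treats far-field surfaces. In massive multiple-input multiple-output (MIMO) systems, the usual hardening conditions concern the desired channel gain [6], which is constant here. Closer to our question, Zhao, Slock, and Elia [7] showed that the normalized signal-to-interference-plus-noise ratio (SINR) of a matched-filter (MF) precoder has a random limit. Their setting is independent Rayleigh fading with perfect channel knowledge and a fixed number of users.

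However, the expansions in [1] and [3] are justified by taking the mean interference to be of order $M^2$. The hardening argument of [1] also assumes, in a footnote, that a sum over the interferers vanishes. These works do not determine when the conclusions hold, or what the rate moments are when they do not.

This paper answers both questions, with the following contributions.

- Theorem 1 gives formulas for both rate moments, with an error bound valid for every finite system. For regular deployments the error is $O(\sigma_R^2/\sqrt M)$, where $\sigma_R^2$ is the rate variance, uniformly in the number of devices.
- Theorem 2 shows that, for given interference moments, both rate moments are asymptotically smallest for a shifted exponential law and largest for a single Rician law. Both extremes occur, so no two-moment formula can be correct in general.
- Theorem 3 gives a necessary and sufficient condition for hardening along an arbitrary sequence of systems. It also gives the best universal bounds, such as $\sigma_R^2\le\pi^2/2$.
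- Theorem 4 identifies the regular deployments for which the conclusions of [1] hold, and Corollary 1 identifies those for which the rate is asymptotically Gaussian.

Section II sets up the model. Section III derives the rate moments, and Section IV treats hardening. Section V gives examples that prove sharpness, and Section VI concludes.

*Notations:* For a vector $x$, $|x|$ is its Euclidean norm and $x(m)$ is its $m$th entry. The symbols $(\cdot)^*$, $(\cdot)^H$, $\circ$, and $\mathbf I$ denote conjugation, Hermitian transposition, the entrywise product, and the identity matrix. For a random variable, $\|X\|_p=(\mathrm E|X|^p)^{1/p}$. The variable $Z$ is $\mathcal{CN}(0,1)$, logarithms are natural, and $\gamma_{\rm E}$ is Euler's constant. We write $x\lesssim y$ for $x\le Cy$, and $x\asymp y$ if also $y\lesssim x$. Constants are absolute unless stated otherwise.

## II. System Model

We use the model of [1]. There are $K$ single-antenna devices, and each is served by its own LIS unit with $M$ antennas. We fix unit $k$ and omit its index where possible.

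### A. Wireless Channel Model

The desired channel $h\in\mathbb C^M$ is deterministic with nonzero entries, and $D=\mathrm{diag}(|h(m)|^2)$. The channel of device $j\ne k$, multiplied by the square root of its transmit power $\rho_j$, is $u_j\sim\mathcal{CN}(a_j,B_j)$. We put $u_k=a_k=\sqrt{\rho_k}\,h$ and $B_k=0$, and write
$$u=\sum_{j=1}^K u_j,\qquad a=\sum_{j=1}^K a_j,\qquad B=\sum_{j=1}^K B_j.$$
The MF is $f=\bar f+\tau e$, where $\bar f=\sqrt{1-\tau^2}\,h$ and $e\sim\mathcal{CN}(0,D)$. Hardware impairments are described by $c\sim\mathcal{CN}(0,\delta\mathbf I)$. The vectors $e,c,u_1,\dots,u_K$ are independent.

A *system* is any choice of $M$, $K$, $\rho_k>0$, $\tau\in[0,1)$, $\delta\ge0$, $h$, and $(a_j,B_j)_{j\ne k}$.

In the *LIS geometry* of [1], the units are non-overlapping squares of side $2L$. Device $j$ is at height $z_j$ above the center of its unit and at distance $d_{jm}$ from antenna $m$ of unit $k$. With $P\ge1$ scattered paths and any Rician factors,
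$$|h(m)|^2=\frac{z_k}{4\pi d_{km}^3},\qquad |a_j(m)|^2\le\frac{\rho_jz_j}{4\pi d_{jm}^3},\qquad (B_j)_{mm}\le\frac{\rho_jP}{M d_{jm}^{\beta_{\rm PL}}}.$$
For this geometry we fix $L$, $\delta$, $\tau\in(0,1)$, and $\beta_{\rm PL}>2$, and keep heights and powers in a fixed compact subset of $(0,\infty)$. Since the units do not overlap, the $n$th nearest device is at distance $\gtrsim\sqrt n$. If $K_{\rm L}\le K$ devices have a LOS path to the unit, summation over $n$ gives
$$\sum_j|a_j(m)|^2\lesssim1,\qquad |a(m)|^2\lesssim\sqrt{K_{\rm L}},\qquad \operatorname{tr}B\lesssim P,\tag{1}$$
with constants that depend only on the fixed parameters.

A system is *regular* with constant $b$ if, for every $m$,
$$|h(m)|^2,\ \rho_k,\ \tau^2,\ 1-\tau^2\in[1/b,b],\qquad \delta,\ \ \sum_j|a_j(m)|^2,\ \ \delta|a(m)|^2,\ \ \operatorname{tr}B\ \le b.\tag{2}$$
In statements about regular systems, constants depend only on $b$, and $M\ge M_0(b)$. By (1), the LIS geometry with bounded $P$ is regular, uniformly in $K$, if $K_{\rm L}$ is bounded or $\delta=0$. The LOS cutoff distance of [1, Sec. V] makes $K_{\rm L}$ bounded. Regularity imposes no lower bound on the LOS interference.

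### B. Uplink Data Rate

As in [1], the rate is $R=\log(1+S/I)$, where $S=\rho_k(1-\tau^2)|h|^4$ and
$$I=\tau^2|e^Ha_k|^2+\sum_{j\ne k}|f^Hu_j|^2+|f^H(c\circ u)|^2+|f|^2.\tag{3}$$
Let $\mu_R,\sigma_R^2$ be the mean and variance of $R$, and let $\mu,\sigma_I^2$ be those of $I$. Define
$$\bar\gamma=\frac S\mu,\qquad\theta=\frac{\bar\gamma}{1+\bar\gamma},\qquad v=\frac{\sigma_I^2}{\mu^2},\qquad\phi(x)=\log\Big(1+\frac{\bar\gamma}x\Big),$$
so that $R=\phi(I/\mu)$.

Evaluated at the exact moments of $I$, the formulas of [1, Theorem 1] for $\mu_R$ and $\sigma_R^2$ are
$$\mu_{\rm T}=\log\big(1+\bar\gamma(1+v)\big)-\frac q2,\qquad V_{\rm T}=q-\frac{q^2}4,\qquad q=\frac{\bar\gamma^2v(1-v)}{(1+\bar\gamma(1+v))^2}.\tag{4}$$
The performance bound of [1, Theorem 2] is
$$\hat\mu_R=\log\Big(1+\frac S{I_{\rm L}}\Big),\qquad I_{\rm L}=\sum_{j\ne k}|\bar f^Ha_j|^2,\tag{5}$$
with $\hat\mu_R=\infty$ if $I_{\rm L}=0$. In [1], $|h|^4$ is replaced by an asymptotically equivalent integral, which does not affect the limits below.

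## III. Asymptotic Rate Analysis

We call $X=|G|^2$ a *Gaussian form* if $G$ is a proper complex Gaussian vector with arbitrary mean and possibly singular covariance. Let $\lambda_i$ be the eigenvalues of this covariance, and let $n_i$ be the squared moduli of the coordinates of $\mathrm EG$ in an eigenbasis. Then
$$\mathrm EX=\sum_i(\lambda_i+n_i),\qquad \operatorname{Var}X=\sum_i(\lambda_i^2+2\lambda_in_i)\le\min\Big\{(\mathrm EX)^2,\ 2\,\mathrm EX\sum_i\lambda_i\Big\},\tag{6}$$
$$\Psi_X(t):=-\log\mathrm Ee^{-tX}=\sum_i\Big[\log(1+t\lambda_i)+\frac{tn_i}{1+t\lambda_i}\Big].\tag{7}$$

The interference $I$ is a polynomial of degree up to six in Gaussian variables. We compare it with a Gaussian form of the same mean. Put $\ell_0=0$, $\ell_k=\tau e^Ha_k$, and $\ell_j=f^Ha_j$ for the other $j$. Also put
$$s_0^2=\delta\sum_m|f(m)|^2|u(m)|^2,\qquad s_j^2=f^HB_jf\quad(1\le j\le K).$$
Their means are
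$$\bar s_0^2=\delta\big(a^HDa+\operatorname{tr}(BD)\big),\qquad \bar s_j^2=\bar f^HB_j\bar f+\tau^2\operatorname{tr}(B_jD).$$

Given $e$, the variables $f^H(u_j-a_j)$ are independent with laws $\mathcal{CN}(0,s_j^2)$. Given $e$ and all $u_j$, the variable $f^H(c\circ u)$ has law $\mathcal{CN}(0,s_0^2)$. We may therefore write these variables as $s_jZ_j$, using a fresh $Z_j$ where $s_j=0$. Here $Z_0,\dots,Z_K$ are independent $\mathcal{CN}(0,1)$ variables, jointly independent of $e$, and each $Z_j$ is independent of $s_j$. This represents $I$ and defines its *Gaussian equivalent* $Q$:
$$I=|f|^2+\sum_{j=0}^K|\ell_j+s_jZ_j|^2,\qquad Q=|h|^2+\sum_{j=0}^K|\ell_j+\bar s_jZ_j|^2.\tag{8}$$

The vector $(\ell_j+\bar s_jZ_j)_j$ is Gaussian. Its mean $\bar\ell$ has entries $\bar\ell_0=\bar\ell_k=0$ and $\bar\ell_j=\bar f^Ha_j$ otherwise, so $|\bar\ell|^2=I_{\rm L}$. With $a_0=0$, its covariance is
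$$\Sigma_{ij}=\tau^2a_j^HDa_i+\bar s_j^2\,1_{\{i=j\}}.$$
Hence $Q$ is a Gaussian form, with
$$\mathrm EQ=\mu=|h|^2+\operatorname{tr}\Sigma+I_{\rm L},\qquad\sigma_Q^2=\operatorname{tr}\Sigma^2+2\bar\ell^H\Sigma\bar\ell,\tag{9}$$
$$\mathcal L(t):=\mathrm Ee^{-tQ}=\frac{\exp\big(-t|h|^2-t\,\bar\ell^H(\mathbf I+t\Sigma)^{-1}\bar\ell\big)}{\det(\mathbf I+t\Sigma)}.\tag{10}$$
Let $\tilde v=\sigma_Q^2/\mu^2\in[0,1]$. Let $\tilde R=\phi(Q/\mu)$ have mean $\tilde\mu_R$ and variance $\tilde\sigma_R^2$. We will bound the error
$$\mathcal E=|\mu_R-\tilde\mu_R|+|\sigma_R^2-\tilde\sigma_R^2|$$
in terms of
$$\eta=\frac\Lambda\mu,\qquad\Lambda=(1+\delta)\operatorname{tr}(BD)+\max_m|h(m)|^2\big(1+\delta|a(m)|^2\big).\tag{11}$$

### A. Asymptotic Analysis of $R$

We first solve an extremal problem for Gaussian forms. We then deduce moment bounds for $I$, and finally compare $I$ with $Q$. For $w\in[0,1]$, put $r=1-\sqrt{1-w}$ and
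$$X_w^-=1-\sqrt w+\sqrt w\,|Z|^2,\qquad X_w^+=\big|\sqrt{1-r}+\sqrt r\,Z\big|^2.\tag{12}$$
These are the shifted exponential and the Rician power with mean $1$ and variance $w$.

**Lemma 1.** Let $X$ be a Gaussian form with mean $1$ and variance $w$. For all $t,\bar\gamma>0$, each of $\mathrm Ee^{-tY}$, $\mathrm E\phi(Y)$, and $\operatorname{Var}\phi(Y)$ is nondecreasing as $Y$ runs through the list
$$X_w^-,\quad X,\quad X_w^+,\quad |Z|^2.$$
In particular, $\operatorname{Var}\phi(X)\le\pi^2/6$.

*Proof:* See Appendix A. ∎

**Lemma 2.** Let $X$ be either $I/\mu$ or a Gaussian form with mean $1$, and let $w=\operatorname{Var}X$. Then $w\le7$ and, for $0<s<1$ and $p\ge2$,
$$\mathrm EX^{-s}\le\Gamma(1-s)^3,\qquad\|X-1\|_p\le(p-1)^3\sqrt w,\tag{13}$$
$$0\le\mathrm E\phi(X)-\phi(1)\le-\mathrm E\log X\le3\gamma_{\rm E},\tag{14}$$
$$\theta^2w\lesssim\operatorname{Var}\phi(X)\le\mathrm E\big(\phi(X)-\phi(1)\big)^2\lesssim\sqrt\theta\,w.\tag{15}$$

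*Proof:* See Appendix B. ∎

**Lemma 3.** Every system satisfies
$$|\sqrt v-\sqrt{\tilde v}|+\mathrm E|R-\tilde R|\lesssim\sqrt\eta,\qquad\mathcal E\lesssim|v-\tilde v|+\sqrt\eta\,(v+\tilde v).$$

*Proof:* See Appendix C. ∎

**Lemma 4.** Every regular system satisfies
$$\Lambda\lesssim1,\qquad \lambda_{\max}(\Sigma)\asymp\operatorname{tr}\Sigma\asymp M,\qquad\mu\asymp M+I_{\rm L},\qquad 1\lesssim\bar\gamma\asymp M^2/\mu,$$
$$M^2+\mu^2/M\lesssim\sigma_Q^2\lesssim M\mu,\qquad|v-\tilde v|\lesssim\tilde v/\sqrt M.$$

*Proof:* See Appendix D. ∎

We can now give the rate moments. Let $\omega_s(t)=(1-e^{-st})/t$, and let $*$ denote convolution on $(0,\infty)$.

**Theorem 1.** The moments of $\tilde R$ are
$$\tilde\mu_R=\int_0^\infty\omega_S(t)\mathcal L(t)\,dt,\qquad\tilde\sigma_R^2=\int_0^\infty(\omega_S*\omega_S)(t)\,\mathcal L(t)\,dt-\tilde\mu_R^2.\tag{16}$$
Every system satisfies $\mathcal E\lesssim\sqrt\eta$. Every regular system satisfies
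$$|\mu_R-\tilde\mu_R|+|\sigma_R^2-\tilde\sigma_R^2|\lesssim\frac{\sigma_R^2}{\sqrt M}.\tag{17}$$
Both bounds are of optimal order.

*Proof:* Frullani's integral, used for rate calculations by Hamdi [8], gives
$$\log(1+s/x)=\int_0^\infty\omega_s(t)e^{-tx}\,dt.\tag{18}$$
Taking expectations of this identity and of its square gives (16). Since $v\le7$ and $\tilde v\le1$, Lemma 3 gives $\mathcal E\lesssim\sqrt\eta$.

For a regular system, Lemma 4 gives $\eta\lesssim1/M$, so Lemmas 3 and 4 give $\mathcal E\lesssim\tilde v/\sqrt M$. Also $\theta\asymp1$, so (15) gives $\sigma_R^2\asymp v\asymp\tilde v$. This proves (17). Optimality is shown in Example 4. ∎

The bound (17) determines the variance to relative accuracy $M^{-1/2}$, whatever its size. In the LIS geometry without regularity, (1) gives
$$\eta\lesssim\frac{P+\delta\sqrt{K_{\rm L}}}{\mu},\qquad\mu\gtrsim M.$$
Thus (16) is asymptotically exact for all $P=o(M)$ and $K=o(M^2)$, with arbitrary Rician factors and path directions. Example 5 shows that the condition $\eta\to0$ cannot be dropped for general systems.

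Unlike (4), formula (16) uses the whole law of $Q$. The next result states what two moments alone can determine.

**Theorem 2.** There is an absolute constant $C$ such that every system satisfies
$$\mathrm E\phi(X^-_{\tilde v})-C\sqrt\eta\le\mu_R\le\mathrm E\phi(X^+_{\tilde v})+C\sqrt\eta,$$
$$\operatorname{Var}\phi(X^-_{\tilde v})-C\sqrt\eta\le\sigma_R^2\le\operatorname{Var}\phi(X^+_{\tilde v})+C\sqrt\eta.$$
For regular systems, $C\sqrt\eta$ may be replaced by $O(\sigma_R^2/\sqrt M)$. For every $\gamma_0>0$ and $w\in[0,1]$, each bound is attained in the limit by systems with $\eta\to0$, $\bar\gamma\to\gamma_0$, and $v,\tilde v\to w$.

*Proof:* Apply Lemma 1 to $Q/\mu$ and use Theorem 1. Attainment is shown in Example 2. ∎

For $0<w<1$, the Laplace transforms of $X_w^\pm$ are ordered and distinct. By (18), the two bounds on the mean are then different. Hence no function of $(\bar\gamma,v)$ gives the ergodic rate with vanishing error in all cases.

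## IV. Channel Hardening Effect and Performance Bound

By (15), hardening is governed by $\theta$ and $v$. We now express the order of $v$ through the channel parameters. Put $A=\mathbf I+\sum_{j\ne k}(a_ja_j^H+B_j)$ and
$$\Omega=2\tau^2\bar f^HADA\bar f+\tau^4\operatorname{tr}\Big[\big((A+a_ka_k^H)D\big)^2\Big]+\sum_{j=0}^K\bar s_j^2\big(|\bar\ell_j|^2+\Sigma_{jj}\big).\tag{19}$$

**Lemma 5.** Every system satisfies $\sigma_I^2\asymp\Omega$.

*Proof:* Write $I=I_1+s_0^2|Z_0|^2$. Conditioning on $e$ and all $u_j$ gives $\sigma_I^2\ge\mathrm Es_0^4\ge\bar s_0^4$. Applying (6) first in $u$ and then in $e$ gives $\mathrm Es_0^4\le4\bar s_0^4$. The triangle inequality for standard deviations now gives
$$\sigma_I^2\asymp\operatorname{Var}I_1+\bar s_0^4.$$
The quantity $\bar s_0^4$ is the term $j=0$ of (19).

Next,
$$\mathrm E[I_1\mid e]=\bar f^HA\bar f+2\tau\operatorname{Re}(e^HA\bar f)+\tau^2e^H(A+a_ka_k^H)e.$$
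Its variance is the sum of the first two terms of (19). Finally,
$$\mathrm E\operatorname{Var}(I_1\mid e)=\sum_{j=1}^K\mathrm E\big[s_j^2(s_j^2+2|\ell_j|^2)\big].$$
Any two nonzero Gaussian forms $U,W$, possibly dependent, satisfy
$$e^{-6\gamma_{\rm E}}\,\mathrm EU\,\mathrm EW\le\exp(\mathrm E\log U+\mathrm E\log W)\le\mathrm E[UW]\le2\,\mathrm EU\,\mathrm EW,$$
by (14), Jensen's inequality, and Cauchy–Schwarz with (6). Each summand is therefore comparable to $\bar s_j^2(|\bar\ell_j|^2+\Sigma_{jj})$. The law of total variance finishes the proof. ∎

**Theorem 3.** Every system satisfies
$$\theta^2\,\frac\Omega{\mu^2}\lesssim\sigma_R^2\lesssim\sqrt\theta\,\frac\Omega{\mu^2}.\tag{20}$$
Along an arbitrary sequence of systems, $\sigma_R^2\to0$ if and only if $\theta\Omega/\mu^2\to0$. In that case $\mu_R-\log(1+\bar\gamma)\to0$. Moreover, every system satisfies
$$0\le\mu_R-\log(1+\bar\gamma)\le3\gamma_{\rm E},\qquad\sigma_R^2\le\frac{\pi^2}2,\tag{21}$$
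and both constants are best possible.

*Proof:* Lemmas 2 and 5 give (20) and show that $x=\Omega/\mu^2$ is bounded. Hence
$$(\theta x)^2\lesssim\sigma_R^2\le\mathrm E\big(R-\phi(1)\big)^2\lesssim\sqrt{\theta x},$$
which proves the statements about sequences.

The first part of (21) is (14). For the second, we use the Efron–Stein inequality [9, Theorem 3.1]. It bounds the variance of a function of independent blocks by the sum of the expected variances in each block, with the others held fixed. By (3), $I$ is a Gaussian form in each of the three blocks $e$, $(u_j)_j$, and $c$. Each block contributes at most $\pi^2/6$ by Lemma 1. Sharpness is shown in Example 6. ∎

Theorem 3 places no limit on the number or strength of the interferers, so the footnote assumption of [1] is not needed. When $\bar\gamma\ge1$, it determines $\sigma_R^2$ up to an absolute factor. For regular systems the criterion takes a simpler form.

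**Theorem 4.** Every regular system satisfies
$$\frac1M+\Big(\frac{\bar\gamma}M\Big)^2\lesssim\sigma_R^2\lesssim\frac{\bar\gamma}M.\tag{22}$$
Along regular systems with a common $b$, with $M\to\infty$ and arbitrary $K$, the following are equivalent:

1. $\sigma_R^2\to0$.
2. $I_{\rm L}/M\to\infty$.
3. $\log M-\mu_R\to\infty$.
4. $\mu_R-\hat\mu_R\to0$.
5. $\mu_R-\mu_{\rm T}\to0$ and $\sigma_R^2-V_{\rm T}\to0$.

*Proof:* Since $\sigma_R^2\asymp\tilde v$, Lemma 4 gives (22). Thus 1) is equivalent to $\bar\gamma/M\to0$. This is equivalent to 2) by Lemma 4, and to 3) by (21).

Suppose these conditions hold. Then $v\to0$ and $\mu/I_{\rm L}\to1$. Hence $\mu_R$, $\mu_{\rm T}$, and $\hat\mu_R$ all equal $\log(1+\bar\gamma)+o(1)$, and $V_{\rm T}\to0$. This proves 4) and 5).

Suppose instead that 2) fails. Pass to a subsequence with $\mu\asymp M$, $\bar\gamma\asymp M$, and $v,\tilde v\to w\in(0,1]$. We use the fact that a proper Gaussian vector $G$ with nonzero mean satisfies
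$$\mathrm E\log|G|^2\ge\log|\mathrm EG|^2.\tag{23}$$
To see this, project $G$ onto its mean and apply the sub-mean-value property of $\log|z|$ on circles.

By (23) and the concavity of the logarithm,
$$\tilde\mu_R\le\log(S+\mu)-\log(|h|^2+I_{\rm L}).$$
Theorem 1 then gives $\mu_R-\hat\mu_R\le-\log(1+|h|^2/I_{\rm L})+o(1)$. Since $I_{\rm L}\lesssim M\asymp|h|^2$, statement 4) fails.

For 5), note that $q\to q_w=w(1-w)/(1+w)^2\le1/8$. Therefore
$$\mu_{\rm T}-\log\bar\gamma\to T(w):=\log(1+w)-q_w/2,\qquad\limsup V_{\rm T}\le1/8.$$
Also, $\phi(X^\pm_{\tilde v})=\log\bar\gamma-\log X^\pm_{\tilde v}+o(1)$ in $L^2$. There are two cases.

*Case $w\le1/3$.* Theorem 2 and (23) give $\limsup(\mu_R-\log\bar\gamma)\le-\frac12\log(1-w)$. The function $T(x)+\frac12\log(1-x)$ vanishes at $0$, and its derivative is
$$\frac{x(3+x)(1-3x)}{2(1+x)^3(1-x)}>0\qquad(0<x<1/3).$$
Hence $\liminf(\mu_{\rm T}-\mu_R)>0$.

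*Case $w>1/3$.* Put $Y=|Z|^2$ and $x=\tilde v^{-1/2}-1$, so that $X^-_{\tilde v}$ is proportional to $x+Y$. Cauchy–Schwarz, integration by parts, and Jensen's inequality for the density $ye^{-y}$ give
$$\sqrt{\operatorname{Var}\log(x+Y)}\ge\operatorname{Cov}\big(\log(x+Y),Y\big)=\mathrm E\frac Y{x+Y}\ge\frac1{x+2}.$$
By Theorem 2, $\liminf\sigma_R^2\ge(1+\sqrt3)^{-2}>1/8$.

In both cases 5) fails. ∎

Thus a regular LIS hardens exactly when its rate falls unboundedly below the array-gain benchmark $\log M$. In the regime $I_{\rm L}\asymp M^2$ considered in [1], the variance has exact order $1/M$, and (16) has error $O(M^{-3/2})$.

The Gaussian approximation in [3] concerns the sum-rate of many devices. For an individual rate we have the following criterion.

**Corollary 1.** Along a sequence as in Theorem 4, $(R-\mu_R)/\sigma_R$ converges in law to $\mathcal N(0,1)$ if and only if $\bar\ell^H\Sigma\bar\ell/M^2\to\infty$.

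*Proof:* By (9) and Lemma 4, the condition is equivalent to $\sigma_Q/M\to\infty$. Lemma 4 also gives $\eta/\tilde v\lesssim\mu/\sigma_Q^2\lesssim M^{-1/2}$. By Lemma 3 and (17), the standardized $R$ and $\tilde R$ therefore have the same limit laws. It suffices to treat subsequences on which $\tilde v$ converges.

If the limit of $\tilde v$ is positive, then $\sigma_Q\le\mu\lesssim M$, so the condition fails. Moreover $Q/\mu\ge|h|^2/\mu\gtrsim1$. The standardized $\tilde R$ is then uniformly bounded above and has no Gaussian limit.

Now let $\tilde v\to0$. Since $0\le\phi''(x)\le x^{-2}$,
$$0\le\phi(x)-\phi(1)+\theta(x-1)\le x-1-\log x\lesssim(x-1)^2(1+x^{-1/4}).$$
By (13), $\tilde R=\phi(1)-\theta(Q/\mu-1)+O(\tilde v)$ in $L^2$, so it remains to consider $(Q-\mu)/\sigma_Q$.

By (7), the $n$th cumulant of $Q$, for $n\ge3$, lies between $(n-1)!\,\lambda_{\max}^n$ and $n!\,\lambda_{\max}^{n-2}\sigma_Q^2$, where $\lambda_{\max}=\lambda_{\max}(\Sigma)\asymp M$. If $\sigma_Q/M\to\infty$, all these standardized cumulants tend to zero, and the limit is Gaussian. Conversely, standardized moments are bounded by (13). A Gaussian limit therefore forces the third standardized cumulant to tend to zero, which gives $\sigma_Q/M\to\infty$. ∎

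## V. Examples and Analyses

The examples below are analytical. Whenever $I/\mu$ converges in law, (13) supplies the uniform integrability needed to pass to the moments of its logarithm.

**Example 1 (NLOS interference).** Take the LIS geometry with bounded $P$, any $K$, and all Rician factors zero. This is the propagation scenario of [1, Fig. 3]. The system is regular and $I_{\rm L}=0$, so $\sigma_R^2\gtrsim1$. Here $\Sigma$ is diagonal, and the moments in [1, Lemma 4] agree with (9) to leading order. By Theorem 4, both [1, Theorem 1] and the hardening conclusion fail in this scenario, while (17) holds.

In the remaining examples, $k=1$, $\rho_1=1$, and $h$ is the all-ones vector. Unless stated otherwise, $K=2$, $\tau^2=1/2$, $\delta=0$, and $B=0$. Let $h'\perp h$ have entries of modulus one. Put $\varepsilon=M^{-1/2}$, $\xi_1=\varepsilon e^Hh$, and $\xi_2=\varepsilon e^Hh'$. Then $\xi_1,\xi_2$ are independent $\mathcal{CN}(0,1)$ variables.

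**Example 2 (sharpness of Theorem 2).** Let $K=3$, $a_2=\beta_1h+\beta_2\sqrt M\,h'$, and $a_3=\beta_3h$. Then $\Lambda=1$, $\eta\to0$, and
$$I/S=|\beta_1+\beta_2\xi_2|^2+\beta_3^2+o(1)\quad\text{in every }L^p.$$
Suitable constants $\beta_i\ge0$ make the limit law that of $X_w^-/\gamma_0$ or of $X_w^+/\gamma_0$.

**Example 3 (sharpness of (22)).** Let $\varepsilon\le\beta\le1$. Both $a_2=\beta h$ and $a_2=\beta h+h'$ give regular systems with $\mu\asymp\beta^2M^2$. By (9), the first has $\sigma_Q^2\asymp M^2+\mu^2/M$, and the second has $\sigma_Q^2\asymp M\mu$. Thus both sides of (22) are attained for every order of $\bar\gamma$ between $1$ and $M$. For $\beta=M^{-1/3}$, the first system hardens but its rate is not asymptotically Gaussian.

**Example 4 (sharpness of Theorem 1).** Let $u_2=h'+\varepsilon h+\varepsilon(h+h')Z$. This system is regular, with $\eta\asymp\varepsilon^2$ and $\sigma_R^2\asymp1$. Put
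$$G=1+\xi_2+Z,\qquad W=2+|\xi_1|^2+|G|^2,\qquad\zeta=2\varepsilon\operatorname{Re}\xi_1+|e|^2/M-1.$$
Then, for a version of $Q$,
$$2I/M=2+\zeta+|\xi_1|^2+|G+\varepsilon\xi_1+\varepsilon(\xi_1+\xi_2)Z|^2,$$
$$2Q/M=2+|\xi_1|^2+\big|G+\varepsilon\xi_1+(\sqrt{1+2\varepsilon^2}-1)Z\big|^2.$$
We have $\mu_R=\log M-\mathrm E\log(2I/M)+O(\varepsilon^2)$, and likewise for $\tilde\mu_R$ and $Q$.

Expand both logarithms about $W$. The remainders have mean $O(\varepsilon^2)$, because $W\ge2$, $2Q/M\ge2$, and $2I/M\ge|h+e|^2/M$, whose fourth inverse moment is bounded for $M\ge5$. Terms odd in $\xi_1$ have mean zero. Furthermore,
$$\mathrm E\big[|e|^2/M-1\mid\xi_1,\xi_2,Z\big]=\varepsilon^2(|\xi_1|^2+|\xi_2|^2-2),\qquad \mathrm E[\xi_2Z\mid G,\xi_1]=\tfrac14(G-1)^2.$$
Therefore
$$\mu_R-\tilde\mu_R=-\frac\varepsilon2\operatorname{Re}\mathrm E\frac{G^*(G-1)^2}W+O(\varepsilon^2).$$
Write $1/W=\int_0^\infty e^{-tW}dt$ and put $y=1/(1+2t)$. Weighting the law of $G$ by $e^{-t|G|^2}$ gives $ye^{-ty}$ times the law $\mathcal{CN}(y,2y)$. Hence
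$$\mu_R-\tilde\mu_R=\frac1{2\sqrt M}\int_0^\infty\frac{e^{-t(2+y)}}{1+t}\,y^2(1-y)(3+y)\,dt+O(1/M),$$
and the integral is positive.

**Example 5 (a condition on $\eta$ is needed).** Let $u_2=\sqrt\beta\,h'Z$. Then $\operatorname{tr}B=\beta M$, the scaling that corresponds to $P\asymp M$. The variable $2I/M$ converges in law to $2+|\xi_1|^2+\beta|\xi_2|^2|Z|^2$. For large fixed $\beta$, the limit of $\sigma_R^2$ is close to $\operatorname{Var}\log(|\xi_2|^2|Z|^2)=\pi^2/3$. By Lemma 1, no Gaussian form reproduces this variance.

**Example 6 (sharpness of (21)).** Let $\delta=1/(1-\tau^2)=\log M$ and $u_2=M^{3/4}(Z,0,\dots,0)^T$. The term $M^{3/2}|f(1)c(1)Z|^2$ dominates $I$, so $\mu\sim\delta M^{3/2}$ and $\bar\gamma\to\infty$. The variable $I/\mu$ converges in law to a product of three independent unit exponentials. Hence $\mu_R-\log(1+\bar\gamma)\to3\gamma_{\rm E}$ and $\sigma_R^2\to\pi^2/2$.

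## VI. Conclusions

We have determined the mean and variance of the MF uplink rate of an LIS with an error of optimal order, and have found their exact asymptotic range for given interference moments. We have also characterized channel hardening for every sequence of systems in the model. For regular deployments, the conclusions of [1] hold precisely when $I_{\rm L}/M\to\infty$. When $\eta$ does not tend to zero, Theorem 3 still applies, but a Gaussian equivalent need not exist. We have not determined the exact two-moment range in that case.

## Appendix A: Proof of Lemma 1

The proof uses two classical ideas. One is to subtract a quadratic polynomial when two moments are fixed; see [10] for a use with Gaussian quadratic forms. The other is the single-crossing property of the star order [11], applied here to Laplace transforms. Laplace-transform ordering of fading channels is studied in [12].

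For a continuously differentiable $g$ with $g(0)=0$, define
$$J_X(g)=\sum_i\big[g(\lambda_i)+n_ig'(\lambda_i)\big].$$
By (6), $J_X(x)=1$ and $J_X(x^2)=w$, and the same holds for $X_w^\pm$. By (7),
$$\Psi_X(t)=J_X\big(\log(1+tx)\big),\qquad p_X(t):=t\Psi_X'(t)=J_X\Big(\frac{tx}{1+tx}\Big).$$
Subscripts $\pm$ refer to $X_w^\pm$. The pairs $(\lambda_i,n_i)$ are $(\sqrt w,0)$ and $(0,1-\sqrt w)$ for $X_w^-$. The only pair for $X_w^+$ is $(r,1-r)$.

*Step 1: comparison with $X_w^-$.* Suppose $g'(0)=0$ and $g'(x)/x$ is nonincreasing. Then $H(y)=g(\sqrt y)$ is concave with $H(0)=0$, and hence subadditive. The tangent-line inequality at $\lambda_i^2$ gives
$$J_X(g)\ge\sum_iH(\lambda_i^2+2\lambda_in_i)\ge H(w)=J_-(g),$$
where terms with $\lambda_i=0$ vanish on both sides.

Apply this to $tx-\log(1+tx)$ and to $\log(1+tx)-tx/(1+tx)$. For these functions, $g'(x)/x$ equals $t^2/(1+tx)$ and $t^2/(1+tx)^2$, respectively. We obtain
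$$\Psi_X\le\Psi_-,\qquad\Psi_X-p_X\ge\Psi_--p_-.\tag{24}$$

*Step 2: comparison with $X_w^+$.* Suppose $g'\ge0$, $g'(r)=0$, and $g'$ is nonincreasing on $[0,r]$. Then $H(x)=g(\min\{x,r\})$ is concave, with $H(0)=0$, $H\le g$, and $H'\le g'$. Hence
$$J_X(g)\ge J_X(H)\ge\sum_iH(\lambda_i+n_i)\ge H(1)=g(r)=J_+(g).$$
With $\alpha=1/(1+tr)$, these hypotheses hold for
$$g'(x)=\frac{\alpha^2t^3(x-r)^2}{1+tx}\qquad\text{and}\qquad g'(x)=\alpha t^2(r-x)\Big[\frac1{(1+tx)^2}-\alpha^2\Big].$$
Up to linear combinations of $x$ and $x^2$, the corresponding functions are $\log(1+tx)$ and $tx/(1+tx)-\alpha\log(1+tx)$. Therefore
$$\Psi_X\ge\Psi_+,\qquad p_X(t)-p_+(t)\ge\frac{\Psi_X(t)-\Psi_+(t)}{1+tr}.\tag{25}$$

*Step 3: comparison at equal levels.* Each $\Psi$ is an increasing bijection of $[0,\infty)$. Fix $y>0$, and let $t_-\le t\le t_+$ satisfy
$$\Psi_-(t_-)=\Psi_X(t)=\Psi_+(t_+)=y.$$
The function $\Psi_--p_-$ is nondecreasing because $\Psi_-$ is concave. Thus (24) gives $y-p_X(t)\ge y-p_-(t_-)$, that is, $p_-(t_-)\ge p_X(t)$.

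Next,
$$-\Psi_+''(s)=\frac{r^2}{(1+sr)^2}+\frac{2r(1-r)}{(1+sr)^3}\ge\frac{r\,\Psi_+'(s)}{1+sr},$$
so $p_+'(s)\le\Psi_+'(s)/(1+sr)$. Integrating over $[t,t_+]$ and using (25),
$$p_+(t_+)\le p_+(t)+\frac{y-\Psi_+(t)}{1+tr}\le p_X(t).$$

For $|Z|^2$ we have $\Psi(s)=\log(1+s)$, and $p=1-e^{-y}$ at level $y$. Put $\alpha=1/(1+sr)$ and $z=\alpha s(1-r)$. Then
$$e^{\Psi_+(s)}=\frac{e^z}\alpha\ge\frac{1+z}\alpha=1+s,\qquad p_+(s)=1-\alpha(1-z)\ge1-e^{-\Psi_+(s)}.$$

The derivative of $\log\Psi^{-1}(y)$ is $1/p(\Psi^{-1}(y))$. We have thus shown that any two consecutive members $Y_1,Y_2$ of the list satisfy
$$\Psi_1\ge\Psi_2,\qquad\Psi_2^{-1}(y)/\Psi_1^{-1}(y)\ \text{ is nondecreasing in }y.\tag{26}$$

*Step 4: the rate moments.* The first part of (26) orders the Laplace transforms. By (18), it also gives $\mathrm E\phi(Y_1)\le\mathrm E\phi(Y_2)$. All rate moments are finite because $e^{-\Psi(t)}\le1/(1+t)$.

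Choose $\beta\ge1$ with $\mathrm E\phi(Y_1/\beta)=\mathrm E\phi(Y_2)$. Put $\omega=\omega_{\bar\gamma}$ and
$$d(t)=e^{-\Psi_2(t)}-e^{-\Psi_1(t/\beta)},$$
so that $\int\omega d=0$. The inequality $d(t)\ge0$ holds exactly when $\Psi_2^{-1}(y)/\Psi_1^{-1}(y)\ge\beta$ at $y=\Psi_2(t)$. By (26), there is $t_0\in(0,\infty)$ with $d\le0$ before $t_0$ and $d\ge0$ after it.

By symmetry, $t(\omega*\omega)(t)=2\int_0^t(t-x)\omega(t-x)\omega(x)\,dx$. Hence
$$\chi(t):=\frac{(\omega*\omega)(t)}{\omega(t)}=2\int_0^t\Big(1-\frac{e^{\bar\gamma x}-1}{e^{\bar\gamma t}-1}\Big)\omega(x)\,dx$$
is increasing. It follows that
$$\operatorname{Var}\phi(Y_2)-\operatorname{Var}\phi(Y_1/\beta)=\int_0^\infty\big(\chi(t)-\chi(t_0)\big)\,\omega(t)\,d(t)\,dt\ge0.$$

Finally, $\operatorname{Var}F(Y)=\frac12\mathrm E(F(Y)-F(Y'))^2$ for an independent copy $Y'$. Among monotone functions $F$, this variance therefore increases with $|F'|$. Since $|\frac d{dx}\phi(x/\beta)|=\beta\bar\gamma/(x(x+\beta\bar\gamma))$ increases with $\beta$, we get $\operatorname{Var}\phi(Y_1/\beta)\ge\operatorname{Var}\phi(Y_1)$. Likewise, $|\phi'(x)|\le1/x$ gives $\operatorname{Var}\phi(|Z|^2)\le\operatorname{Var}\log|Z|^2=\pi^2/6$. ∎

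## Appendix B: Proof of Lemma 2

For a nonzero Gaussian form $Y$, (6) and Lemma 1 give
$$\mathrm EY^2\le2(\mathrm EY)^2,\qquad\mathrm EY^{-s}\le\frac1{\Gamma(s)}\int_0^\infty\frac{t^{s-1}\,dt}{1+t\,\mathrm EY}=\Gamma(1-s)(\mathrm EY)^{-s}.$$
The Gaussian forms in a block $\xi$ are the positive semidefinite Hermitian forms in $(1,\xi)$, and this class is closed under averaging. So $I$ and its partial expectations are Gaussian forms in each remaining block. Integrating successively over $c$, $(u_j)_j$, and $e$ gives $\mathrm EX^2\le8$ and $\mathrm EX^{-s}\le\Gamma(1-s)^3$.

Gaussian hypercontractivity [13, Theorem 5.10] states that
$$\|F\|_p\le(p-1)^{n/2}\|F\|_2\qquad(p\ge2)$$
for every polynomial $F$ of degree at most $n$ in Gaussian variables. Taking $n=6$ completes (13).

For (14), the convexity of $\phi$ gives the first inequality. The second follows from Jensen's inequality and
$$\phi(X)-\phi(1)=\log\frac{\bar\gamma+X}{\bar\gamma+1}-\log X.$$
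For the third, divide $-s\,\mathrm E\log X\le3\log\Gamma(1-s)$ by $s$ and let $s\downarrow0$.

For the lower bound in (15), use $|\phi'(x)|\ge\theta/(1+x)^2$. For an independent copy $X'$, this gives
$$\theta|X-X'|\le|\phi(X)-\phi(X')|\,(1+X)(1+X').$$
Cauchy–Schwarz yields $\theta\,\mathrm E|X-X'|\le(4+w)\sqrt{2\operatorname{Var}\phi(X)}$. If $w>0$, Jensen's and Hölder's inequalities give
$$\mathrm E|X-X'|\ge\|X-1\|_1\ge\frac{\|X-1\|_2^3}{\|X-1\|_4^2}\gtrsim\sqrt w.$$

For the upper bound, note that
$$x|\phi'(x)|=\frac{\bar\gamma}{x+\bar\gamma}\le\min\big\{1,\ \theta\max(1,1/x)\big\}\le\theta^{1/4}\max(1,x^{-1/4}).$$
Integration gives $|\phi(x)-\phi(1)|\le4\theta^{1/4}|x-1|(1+x^{-1/4})$. Therefore, by (13),
$$\|\phi(X)-\phi(1)\|_2\le4\theta^{1/4}\|X-1\|_6\,\|1+X^{-1/4}\|_3\lesssim\theta^{1/4}\sqrt w.\qquad\blacksquare$$

## Appendix C: Proof of Lemma 3

Include the noise in the sums (8) by setting $\ell_{K+1}=0$, $s_{K+1}=|f|$, $\bar s_{K+1}=|h|$, and $Z_{K+1}=1$. Let $\nu_j=\operatorname{Var}(s_j^2)/\bar s_j^2$, with $\nu_j=0$ if $\bar s_j=0$. We first show that
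$$\sum_{j=0}^{K+1}\nu_j\le4\Lambda.\tag{27}$$

The entries of $f$ are independent and $\mathrm E|f(m)|^2=|h(m)|^2$, so (6) gives $\nu_{K+1}\le\max_m|h(m)|^2$. It also gives $\nu_j\le2\tau^2\operatorname{tr}(B_jD)$ for $1\le j\le K$. Conditioning on $u$,
$$\operatorname{Var}(s_0^2)\le\operatorname{Var}(\delta u^HDu)+\delta^2\sum_m|h(m)|^4\,\mathrm E|u(m)|^4.$$
By (6), the first term is at most $2\delta\operatorname{tr}(BD)\bar s_0^2$. The second is at most $2\delta\bar s_0^2\max_m|h(m)|^2\mathrm E|u(m)|^2$. Thus
$$\nu_0\le4\delta\operatorname{tr}(BD)+2\delta\max_m|h(m)a(m)|^2,$$
and (27) follows.

Since $|s_j-\bar s_j|\le|s_j^2-\bar s_j^2|/\bar s_j$, hypercontractivity gives
$$\|s_j-\bar s_j\|_p\le(p-1)^2\sqrt{\nu_j}\qquad(p\ge2).\tag{28}$$
The Euclidean triangle inequality applied to (8) gives $|\sqrt I-\sqrt Q|^2\le\sum_j(s_j-\bar s_j)^2|Z_j|^2$. Put $X=I/\mu$ and $\tilde X=Q/\mu$. Minkowski's inequality in $L^{p/2}$, with (27) and (28), gives
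$$\big\|\sqrt X-\sqrt{\tilde X}\big\|_p\le C_p\sqrt\eta.\tag{29}$$

Taking $p=4$ and using Hölder's inequality,
$$|\sqrt v-\sqrt{\tilde v}|\le\|X-\tilde X\|_2\lesssim\sqrt\eta.\tag{30}$$
Also, $|R-\tilde R|\le2|\sqrt X-\sqrt{\tilde X}|\,(X^{-1/2}+\tilde X^{-1/2})$. Hölder's inequality with exponents $(3,3/2)$, together with (13), gives $\mathrm E|R-\tilde R|\lesssim\sqrt\eta$.

Now let $F$ be either $\phi-\phi(1)$ or its square. Write $F=F_2+H$, where $F_2$ is the second-order Taylor polynomial of $F$ at $1$. We have $|\phi^{(n)}(x)|\le(n-1)!/x^n$ for $n\ge1$. It follows that, uniformly in $\bar\gamma$,
$$|H'(x)|\lesssim(x-1)^2\,\frac{1+|\log x|}x\qquad(x>0).$$
On $[1/2,2]$ this is Taylor's theorem. Elsewhere it follows from $|F'(x)|\lesssim(1+|\log x|)/x$ and $|F_2'(x)|\lesssim1+x$.

Thus $\sqrt x\,|H'(x)|\lesssim(x-1)^2(1+x^{-3/5})$. The mean value theorem in the variable $\sqrt x$ gives
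$$|H(X)-H(\tilde X)|\lesssim\big|\sqrt X-\sqrt{\tilde X}\big|\,\big[(X-1)^2+(\tilde X-1)^2\big]\,\big[1+X^{-3/5}+\tilde X^{-3/5}\big].$$
Apply Hölder's inequality with exponents $(6,6,3/2)$. By (29) and (13) with $s=9/10$, the expectation is $O(\sqrt\eta\,(v+\tilde v))$.

Since $\mathrm EX=\mathrm E\tilde X$, we also have $|\mathrm EF_2(X)-\mathrm EF_2(\tilde X)|\lesssim|v-\tilde v|$. This compares the first two moments of $R-\phi(1)$ and $\tilde R-\phi(1)$. Their first moments are bounded by (14), so the bound on $\mathcal E$ follows. ∎

## Appendix D: Proof of Lemma 4

From (2) we get $\Lambda\lesssim1$, $|h|^2\asymp M$, and $S\asymp M^2$. Also $I_{\rm L}\le|h|^2\sum_j|a_j|^2\lesssim M^2$. Moreover,
$$\operatorname{tr}\Sigma=\tau^2\sum_ja_j^HDa_j+\bar f^HB\bar f+(\tau^2+\delta)\operatorname{tr}(BD)+\delta a^HDa\lesssim M,$$
while $\Sigma_{kk}=\tau^2\rho_k\sum_m|h(m)|^4\gtrsim M$. With (9), this proves the first line of the lemma. With (6), it gives $M^2\lesssim\sigma_Q^2\lesssim M\mu$.

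Put $y=\sum_j\bar\ell_j^*a_j$. Then $\bar f^Hy=I_{\rm L}$ and $\bar f^HD^{-1}\bar f=(1-\tau^2)M$. By Cauchy–Schwarz,
$$\bar\ell^H\Sigma\bar\ell\ge\tau^2y^HDy\ge\frac{\tau^2}{1-\tau^2}\,\frac{I_{\rm L}^2}M.$$
Hence $\sigma_Q^2\gtrsim M^2+\mu^2/M$. In particular,
$$\sigma_Q\gtrsim M,\qquad\sigma_Q^2\gtrsim\mu\sqrt M.\tag{31}$$

It remains to compare the variances. In the notation of Appendix C, $I-Q=\Delta_1+\Delta_2$, where
$$\Delta_1=\sum_{j=0}^{K+1}(s_j^2-\bar s_j^2)|Z_j|^2,\qquad\Delta_2=2\sum_{j=1}^K(s_j-\bar s_j)\operatorname{Re}(\ell_j^*Z_j).$$
By (30), $\|I-Q\|_2^2\lesssim\mu$. Since $\sum_j\bar s_j^2\le|h|^2+\operatorname{tr}\Sigma\lesssim M$, Cauchy–Schwarz and (27) give
$$\|\Delta_1\|_2\le\sqrt2\sum_j\sqrt{\nu_j}\,\bar s_j\lesssim\sqrt M.$$

Conditionally on $e$, the variable $\Delta_2$ is centered and linear in the $Z_j$ and their conjugates. Therefore
$$\operatorname{Cov}(Q,\Delta_2)=2\sum_{j=1}^K\bar s_j\,\mathrm E\big[(s_j-\bar s_j)|\ell_j|^2\big].$$
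Using $2\bar s_j(s_j-\bar s_j)=(s_j^2-\bar s_j^2)-(s_j-\bar s_j)^2$, this becomes
$$\operatorname{Cov}(Q,\Delta_2)=\sum_{j=1}^K\operatorname{Cov}(s_j^2,|\ell_j|^2)-\sum_{j=1}^K\mathrm E\big[(s_j-\bar s_j)^2|\ell_j|^2\big].$$
By (6), (27), and (28), the second sum is $\lesssim\sum_j\nu_j\mathrm E|\ell_j|^2\lesssim\mu$.

For the first sum, (6) gives $\operatorname{Var}|\ell_j|^2\lesssim M\,\mathrm E|\ell_j|^2$. Also,
$$2\sum_{j=1}^K\bar s_j^2\,\mathrm E|\ell_j|^2\le\mathrm E\operatorname{Var}(Q\mid e)\le\sigma_Q^2.$$
Two applications of Cauchy–Schwarz then give
$$\sum_{j=1}^K\big|\operatorname{Cov}(s_j^2,|\ell_j|^2)\big|\lesssim\sqrt M\sum_{j=1}^K\sqrt{\nu_j}\,\bar s_j\sqrt{\mathrm E|\ell_j|^2}\lesssim\sqrt M\,\sigma_Q.$$
Combining these estimates with (31),
$$|\sigma_I^2-\sigma_Q^2|\le\|I-Q\|_2^2+2|\operatorname{Cov}(Q,\Delta_1+\Delta_2)|\lesssim\mu+\sqrt M\,\sigma_Q\lesssim\frac{\sigma_Q^2}{\sqrt M}.$$
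Dividing by $\mu^2$ finishes the proof. ∎
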